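\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Example}{Example}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Jac}{{\rm Jac}(\mathcal R)}
\newcommand{\one}{\mathbf 1}
\newcommand{\lo}[1]{\underline{\mathsf #1}}
\newcommand{\hi}[1]{\overline{\mathsf #1}}

\begin{document}

\title[Universality of periodic Toda]{Topological universality of the real isospectral sets of the periodic Toda lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A smooth real isospectral set of the $N$-periodic Toda lattice is the real part of a hyperelliptic Jacobian with $N$ theta divisors removed. Kodama conjectured that the divisors cut each real torus they meet into $N$ cylinders. We show that this fails for every spectral curve covered by the conjecture once $N\ge4$. We then show that the largest possible number of connected components is $N!\,e^{O(N)}$, and that every finite connected simplicial complex is homotopy equivalent to a component for some $N$. The main tool is a description of the divisors near a tropical limit by hard rods on a circle.
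\end{abstract}

\maketitle

\section{Preliminary}

In Flaschka's variables, the periodic Toda lattice with $N\ge2$ particles is
\[
\frac{da_k}{dt}=a_k(b_{k+1}-b_k),\qquad \frac{db_k}{dt}=a_k-a_{k-1},\qquad k\in\Z/N\Z .
\]
We allow the real numbers $a_k$ to have either sign, so that solutions may blow up. The Lax matrix is
\[
L_P=\begin{pmatrix}
b_1&1&&a_Nz^{-1}\\
a_1&b_2&\ddots&\\
&\ddots&\ddots&1\\
z&&a_{N-1}&b_N
\end{pmatrix}.
\]
Let $\Delta_{m,n}(\lambda)$ be the monic characteristic polynomial of the tridiagonal matrix with diagonal $b_m,\dots,b_n$, subdiagonal $a_m,\dots,a_{n-1}$ and superdiagonal $1,\dots,1$, and put $\Delta_{m,m-1}=1$. Then
\[
\det(\lambda I-L_P)=\Delta_{1,N}-a_N\Delta_{2,N-1}-z-z^{-1}a_1\cdots a_N .
\]
For a real monic polynomial $P$ of degree $N$, the real isospectral set is
\[
Z(P)=\Big\{(a,b)\in\R^{2N}:\ \Delta_{1,N}-a_N\Delta_{2,N-1}=P,\quad a_1\cdots a_N=1\Big\}.
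\]
We always assume that $P^2-4$ has simple roots, and we write $2N_R$ for the number of real ones. The spectral curve $\mathcal R:\ y^2=P^2-4$ has genus $g=N-1$. It is called {\it maximal} if $N_R=N$.

It is classical that $Z(P)\cong\Jac_\R\setminus\Theta$, where $\Theta$ is a union of $N$ translates of the theta divisor \cite{MM,AM}. For $N_R\ge1$, the components of $\Jac_\R$ are $g$-dimensional tori, and each has a {\it type} $j\in\{0,\dots,N_R-1\}$ (see Section 2.1). In this setting Kodama \cite[Conjectures 4.1 and 4.2]{K} proposed the following picture:
\begin{itemize}
\item[(A)] $\Theta$ cuts a torus of type $j<g$ into $N$ cylinders $\R^{g-j}\times\T^j$.
\item[(B)] The cylinders are labeled by the signs $\epsilon_k={\rm sign}(a_k)$, and they are glued along a cycle of $N$ sign vectors, produced by an element of length $N$ of the affine Weyl group.
\end{itemize}
The evidence in \cite{K} includes the cases $N=2$ and $N=3$, the latter following Audin \cite{Au}. We know of no later work that decides the conjectures. The compactified nonperiodic lattice was studied in \cite{KY,CK}, and Hermitian periodic matrices in \cite{Ay}. For real symmetric nonperiodic matrices, the isospectral sets are aspherical and have torsion-free homology \cite{T,MT}.

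The purpose of this paper is to show that the indefinite periodic lattice behaves very differently. Our first result holds for every curve with a real branch point.

\begin{Theorem}\label{every}
If $N_R\ge1$, then $\Theta$ cuts the torus of type $0$ into at least $\binom{N}{\lfloor N/2\rfloor}$ components. If $N\ge5$, more than $N$ sign vectors occur on this torus.
\end{Theorem}

Thus (A) fails for each such curve when $N\ge4$, and (B) fails when $N\ge5$. The next theorem gives the true order of growth of the maximal number of components.

\begin{Theorem}\label{count}
Every $Z(P)$ has at most $24^N N!$ components. For all large $N$, there is a nonempty open set of $P$ for which one torus contains at least $4^{-N}N!$ components of $Z(P)$, all with the same sign vector.
\end{Theorem}

A semialgebraic set has the homotopy type of a finite complex. Our main result says that this is the only restriction on the homotopy type of a component.

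\begin{Theorem}\label{universal}
For every finite connected simplicial complex $\Sigma$, there are an $N$ and a nonempty open set of $P$ of degree $N$ for which some connected component of $Z(P)$ is homotopy equivalent to $\Sigma$.
\end{Theorem}

In particular, every finitely presented group is the fundamental group of a component, and arbitrary finite torsion occurs in homology. The curves constructed for Theorems \ref{count} and \ref{universal} are maximal. The components lie on a torus of type $g-1$, where (A) predicts $N$ copies of $\R\times\T^{g-1}$.

Section 2 contains the results valid for arbitrary curves. Section 3 relates $\Theta$ to configurations of hard rods, and Section 4 constructs the configurations that we need.

\section{Algebraic curves and isospectral sets}

\subsection{The Jacobian and the divisor $\Theta$}
The minors satisfy the Wronskian identity
\begin{equation}\label{wronski}
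\Delta_{1,n-1}\Delta_{2,n}-\Delta_{1,n}\Delta_{2,n-1}=a_1\cdots a_{n-1}.
\end{equation}
With $v=\Delta_{1,N}+a_N\Delta_{2,N-1}$, this gives on $Z(P)$
\begin{equation}\label{mumford}
P^2-4=v^2-4a_N\Delta_{1,N-1}\Delta_{2,N}.
\end{equation}
Hence the roots $\mu_1,\dots,\mu_g$ of $\Delta_{2,N}$ define a real divisor $D=\sum_j(\mu_j,v(\mu_j))$ on $\mathcal R$. Let $p^\pm_\infty$ be the points at infinity, where $y\sim\pm\lambda^N$. The class $\delta=[p^+_\infty-p^-_\infty]$ satisfies $N\delta=0$. Put
\[
\Theta_0=\{[D'-(g-1)p_\infty^+]:\ D'\ge0,\ \deg D'=g-1\},\qquad \Theta_k=\Theta_0+k\delta ,
\]
and $\Theta=\Theta_0\cup\dots\cup\Theta_{N-1}$. We use the following known result.

\begin{Proposition}[\cite{MM,AM}; see also \cite{K}]\label{known}
The map $(a,b)\mapsto[D-gp^+_\infty]$ is an isomorphism of the complex isospectral variety onto $\Jac\setminus\Theta$. Up to a rotation or reflection of the indices, the divisor of $a_k$ is $\Theta_{k-1}+\Theta_{k+1}-2\Theta_k$.
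\end{Proposition}

The map commutes with conjugation, so $Z(P)\cong\Jac_\R\setminus\Theta$. If $N_R\ge1$, the real curve consists of one oval through $p_\infty^\pm$ and $N_R-1$ bounded ovals. The components of $\Jac_\R$ are distinguished by the parities of the numbers of points of $D$ on the bounded ovals \cite{GH}. The type $j$ is the number of odd parities.

\subsection{Nilpotent matrices and sign vectors}
In this subsection a {\it matrix} is a real tridiagonal $n\times n$ matrix with superdiagonal $1$ and with $a_1\cdots a_{n-1}\ne0$. Its {\it word} $\sigma\in\{\pm1\}^n$ is defined, up to a common sign, by $\sigma_k\sigma_{k+1}={\rm sign}(a_k)$. A word is {\it balanced} if $|\sum\sigma_k|\le1$. We record three elementary facts.
\begin{itemize}
\item[a)] The Euclidean algorithm shows that the coefficients of $\Delta_{1,n}$ and $\Delta_{2,n}$ are local coordinates on the set of matrices. So $\Delta_{1,n}$ is a submersion to the space of monic polynomials.
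\item[b)] For $s>0$, the rescaling $(a,b)\mapsto(s^{-2}a,s^{-1}b)$ preserves the word and replaces a minor $\Delta(\lambda)$ of degree $d$ by $s^{-d}\Delta(s\lambda)$.
\item[c)] For a nilpotent matrix, $\Delta_{1,n-1}(0)$ and $\Delta_{2,n}(0)$ are nonzero by (\ref{wronski}). The substitution $b\mapsto-b$ preserves nilpotency and the word. If $n$ is even, it changes the signs of these two numbers.
\end{itemize}
Combining a) and b) at a nilpotent matrix is the nilpotent-Jacobian method of \cite{DJOD}.

\begin{Lemma}\label{nilpotent}
A word belongs to a nilpotent matrix if and only if it is balanced.
\end{Lemma}

\begin{proof}
A matrix $T$ with word $\sigma$ is self-adjoint for a diagonal form with signs $\sigma$. If $T$ is nilpotent, it has a single Jordan block, and the image of $T^{\lceil n/2\rceil}$ is an isotropic subspace of dimension $\lfloor n/2\rfloor$. So $\sigma$ is balanced.

We prove the converse by induction, the case $n=1$ being trivial. A balanced word of length $n\ge2$ splits into balanced words $\sigma',\sigma''$ of positive lengths $n',n''$. Indeed, if $n$ is even, or if $\sigma_1=\sum\sigma_k$, we split off the first letter. Otherwise some partial sum vanishes, and we split there. In each case $\lambda^n-1=Q'_0Q''_0$ with coprime real monic factors of degrees $n',n''$.

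Take nilpotent matrices with words $\sigma'$ and $\sigma''$. Let $\kappa'$ be the value $\Delta_{1,n'-1}(0)$ for the first, and $\kappa''$ the value $\Delta_{2,n''}(0)$ for the second. For $Q'$ near $Q_0'$ and small $s>0$, apply a smooth local section of the submersion in a) to $s^{n'}Q'(\lambda/s)$, and then rescale. This gives a matrix with word $\sigma'$ and characteristic polynomial $Q'$. For this matrix, the polynomial $\psi'=s^{n'-1}\Delta_{1,n'-1}$ extends smoothly in $(Q',s)$ to $s=0$, where it is the constant $\kappa'$. In the same way we obtain a second matrix, with $\psi''=s^{n''-1}\Delta_{2,n''}$.

Join the two matrices by the entry $a_{n'}=-s^{n-2}/(\kappa'\kappa'')$. The characteristic polynomial of the result is
\[
Q'Q''+\frac{\psi'\psi''}{\kappa'\kappa''}.
\]
At $(Q_0',Q_0'',0)$ it equals $\lambda^n$, and its differential in $(Q',Q'')$ is invertible by coprimality. The implicit function theorem gives a nilpotent matrix, whose word is $(\sigma',\pm\sigma'')$. If $n$ is even, only the sign $+$ gives a balanced word. If $n$ is odd, one block has even size, and c) lets us choose the sign of $a_{n'}$.
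\end{proof}

\begin{proof}[Proof of Theorem \ref{every}]
Take a nilpotent matrix of size $N$, put $\kappa=\Delta_{2,N}(0)\neq0$, and add the variable $a_N=0$. By a), the map
\[
(a,b)\longmapsto(\Delta_{1,N}-a_N\Delta_{2,N-1},\ a_1\cdots a_N)
\]
is a submersion at this point. Hence the value $(s^NP(\lambda/s),s^{2N})$ is attained at points that converge to it as $s\to0^+$. Rescaling gives points $\zeta_s\in Z(P)$ at which $a_1,\dots,a_{N-1}$ have the same signs as in the nilpotent matrix.

At $\zeta_s$, the numbers $s\mu_j$ tend to nonzero limits, and $s^Nv(\lambda/s)\to\lambda^N$. Therefore $D\to gp_\infty^+$, and $\zeta_s$ lies on the torus of type $0$ for small $s$. By Lemma \ref{nilpotent}, this torus carries at least $\binom N{\lfloor N/2\rfloor}$ sign vectors if $N$ is odd, and at least half as many if $N$ is even. This number exceeds $N$ for $N\ge5$.

It remains to gain a factor $2$ for even $N$. Let $\lambda_*$ be a real root of $P^2-4$, and consider on $Z(P)$ the function
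\[
w=\Delta_{2,N}(\lambda_*)+a_N\Delta_{1,N-1}(\lambda_*).
\]
By (\ref{mumford}), the product of the two summands is $v(\lambda_*)^2/4\ge0$. If both vanished, $\lambda_*$ would be a double root. So $w$ never vanishes. At $\zeta_s$, the first summand is $s^{-g}(\kappa+o(1))$, and hence $w$ has the sign of $\kappa$. By c), both signs occur for each word.
\end{proof}

\subsection{An upper bound}
We count critical points, as in the Thom--Milnor bound. Doing this on the Jacobian, rather than in $\R^{2N}$, produces only one factorial.

\begin{Proposition}\label{upper}
The set $Z(P)$ has at most $2^N12^g\,g!\le24^NN!$ components.
\end{Proposition}

\begin{proof}
The bundle $\mathcal O(2\Theta_0)$ has no base points, and $\mathcal L=\mathcal O(4\Theta_0)$ is very ample with $\mathcal L^g=4^gg!$. Let $s$ be the sum of the squares of a real basis of sections of $\mathcal O(2\Theta_0)$. It has no real zeros. By the theorem of the square, $\Theta_k+\Theta_{-k}$ is the divisor of a real section of $\mathcal O(2\Theta_0)$. Let $s_k$ be its square, and put $f_k=s_k/s$. Then $f_k\ge0$ on $\Jac_\R$, and $Z(P)$ is the set where all $f_k$ are positive.

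Choose small generic numbers $\eta_k>0$. The real hypersurfaces $f_k=\eta_k$ then meet transversally, and every component of $Z(P)$ meets the compact set $Y=\bigcap_k\{f_k\ge\eta_k\}$. For a generic real section $s_*$ of $\mathcal L$, the function $f_*=s_*/s$ is Morse on each manifold $Y_S=\bigcap_{k\in S}\{f_k=\eta_k\}$, where $S\subset\{0,\dots,N-1\}$. On the intersection of $Y$ with a component of $Z(P)$, it attains its maximum at a critical point on some $Y_S$.

Such a point, with its Lagrange multipliers, is a nondegenerate solution in $\Jac\times\mathbb{CP}^{|S|}$ of
\[
s_k-\eta_ks=0\quad(k\in S),\qquad s^2\Big(c_*\,df_*+\sum_{k\in S}c_k\,df_k\Big)=0 .
\]
The cotangent bundle of $\Jac$ is trivial, so the last equation consists of $g$ sections of $\mathcal L^{\otimes2}\boxtimes\mathcal O(1)$. These bundles are globally generated, and nondegenerate solutions persist under a generic perturbation of the sections. Their number is therefore at most the intersection number
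\[
\binom g{|S|}2^{g-|S|}\mathcal L^g\le12^gg! .
\]
Summing over $S$ completes the proof.
\end{proof}

\section{Riemann theta function and hard rods}

Here we describe $\Theta$ for maximal curves close to a degeneration. The method of replacing a sum by its dominant terms is that of Viro's patchworking \cite{V,S}. Tropical theta functions for the periodic Toda lattice were studied by Inoue and Takenawa \cite{IT}. Since consecutive divisors $\Theta_k$ are tangent where they meet, we prove the comparison that we need directly.

For $n\in\R^N$ and $S\subset\{1,\dots,N\}$, write $n_S=\sum_{i\in S}n_i$ and $|n|=\sum_in_i$. Put $\one=(1,\dots,1)$, $\bar n=n-|n|\one/N$, $H=\{n:|n|=0\}$ and $\Lambda=H\cap\Z^N$. The standard basis is $e_1,\dots,e_N$.

\subsection{Theta functions of a maximal curve}
Let $\mathcal R$ be maximal. The set $E=P^{-1}[-2,2]$ consists of $N$ real intervals $E_1<\dots<E_N$, the {\it bands}. Let $\alpha_i$ encircle $E_i$ on the sheet containing $p^+_\infty$. Let $\gamma_i$ be the oval between $E_i$ and $E_{i+1}$, oriented to the right on this sheet. For $m\in H$, put $\beta(m)=\sum_{i<N}(m_1+\dots+m_i)\gamma_i$. Up to orientation, the cycles $\alpha_i$ and $\beta(e_i-e_N)$ with $i<N$ form a symplectic basis.

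For $n\in H$, let $\omega_n$ be the holomorphic differential with $\oint_{\alpha_i}\omega_n=2\pi\sqrt{-1}\,n_i$. It is real. The function $U={\rm Re}\int\omega_n$ is harmonic on $\mathbb{CP}^1\setminus E$ and takes a constant value $U_i$ on $E_i$. The period form is
\begin{equation}\label{period}
B(m,n):=\oint_{\beta(m)}\omega_n=-2\sum_im_iU_i .
\end{equation}
It is symmetric and positive definite, since $B(n,n)=\pi^{-1}\int|\nabla U|^2$. The Jacobian is the quotient of ${\rm Hom}(\Lambda,\mathbb C)$ by the periods, and its real structure is conjugation. Its real tori are
\[
\T_\chi=\Big\{m\mapsto B(u,m)+\pi\sqrt{-1}\sum_{\chi_i=-1}m_i\ :\ u\in H/\Lambda\Big\},
\]
where $\chi\in\{\pm1\}^N$ is taken up to a common sign. We write $\chi^n=\prod\chi_i^{n_i}$.

\begin{Proposition}\label{theta}
After a real translation of $\Jac$, the set $\Theta_k\cap\T_\chi$ is the zero set of
\begin{equation}\label{tau}
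\tau_k(u)=\sum_{n\in\Z^N,\ |n|=k}\chi^n\exp\Big(-\frac12B(\bar n+u,\bar n+u)\Big).
\end{equation}
Up to renumbering, $a_k$ is a constant multiple of $\tau_{k+1}\tau_{k-1}/\tau_k^2$ on $\T_\chi$. If the sequence $\chi$ changes sign exactly once, then $\T_\chi$ has type $g-1$.
\end{Proposition}

\begin{proof}
With a branch point as base point, the Riemann constant is a half period. All branch points and half periods are real. So $\Theta_0$ is a real translate of the divisor of
\[
\vartheta(\zeta)=\sum_{m\in\Lambda}\exp\big(-\tfrac12B(m,m)-\zeta(m)\big).
\]
The Green function of $\mathbb{CP}^1\setminus E$ with pole at infinity is $N^{-1}\log|z|$, where $z+z^{-1}=P$ and $|z|>1$. Hence each band has harmonic measure $1/N$, and $U(\infty)=N^{-1}\sum U_i$. It follows that
\[
\int_{p_\infty^-}^{p_\infty^+}\omega_n=2\big(U(\infty)-U_N\big)=B(\bar e_N,n),
\]
that is, $\delta=B(\bar e_N,\cdot)$. Substituting $n=m+ke_N$, we find on $\T_\chi$
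\[
\vartheta(\zeta+k\delta)=\chi_N^k\exp\big(\tfrac12B(u+k\bar e_N,u+k\bar e_N)\big)\,\tau_k(u).
\]
We renumber the divisors by $k\mapsto-k$. The first two assertions now follow from Proposition \ref{known}.

If $\chi$ is constant, no $\tau_k$ vanishes. Otherwise $\tau_0(u+m)=\chi^m\tau_0(u)$, for $m\in\Lambda$, forces a zero. So the torus with constant $\chi$ is the compact torus of matrices with all $a_k>0$, on which $D$ has one point on every bounded oval \cite{M}. If $\chi$ changes sign only after the $q$-th place, then $\T_\chi$ is the translate of this torus by the class of
\[
\sum_{i\le q}\big((\max E_i,0)-(\min E_i,0)\big).
\]
Among the bounded ovals, this changes the parity only on $\gamma_q$.
\end{proof}

\subsection{Rod systems}
Let $N=p+q$ with $p,q\ge1$. Put $I_-=\{1,\dots,q\}$ and $I_+=\{q+1,\dots,N\}$, and let $\chi=\pm1$ on $I_\pm$. A {\it rod system} of length $L$ is a family $\mathcal C$ of nonempty subintervals of $I_-$ and of $I_+$, with weights $\ell_C>0$, satisfying three conditions: any two members are nested or disjoint, every singleton is a member, and
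\begin{equation}\label{length}
\sum_{C\ni i}|C|\,\ell_C=L\qquad\text{for every }i .
\end{equation}
Here $|C|$ is the cardinality. Any family of nested or disjoint sets can be numbered so that its members are intervals. The weights of the singletons are determined by the other weights and by (\ref{length}).

The matrix $\ell_{ij}=\sum_{C\ni i,j}\ell_C$ defines the positive definite form $\ell(n,n)=\sum_C\ell_Cn_C^2$, and $\ell\one=L\one$. We call a maximal curve {\it $R$-close} to the system if
\[
|B(n,n)-R\,\ell(n,n)|<\sqrt R\,\|n\|^2\qquad\text{for all }n\in H\setminus\{0\}.
\]
This is an open condition on $P$.

\begin{Lemma}\label{exist}
For every rod system and all large $R$, there is an $R$-close curve.
\end{Lemma}

\begin{proof}
Put
\[
\lambda_i=\sum_{C\ni i}(\min C)\exp\Big(-\frac R2\sum_{C'\supsetneq C}\ell_{C'}\Big),\qquad P_0=\prod_i(\lambda-\lambda_i).
\]
We use the curve $y^2=P_0^2-4e^{-RL}$. Rescaling $\lambda$ brings it to the form $y^2=P^2-4$ without changing $B$.

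For $i<j$ we have $\lambda_j-\lambda_i\asymp e^{-R\ell_{ij}/2}$. By (\ref{length}),
\[
r_i:=e^{-RL/2}/|P_0'(\lambda_i)|\asymp e^{-R\ell_{ii}/2}=o(|\lambda_i-\lambda_j|)\qquad(j\ne i).
\]
Thus $P_0=P_0'(\lambda_i)(\lambda-\lambda_i)(1+o(1))$ for $|\lambda-\lambda_i|\le3r_i$. So the curve is maximal, and $E_i$ has endpoints $\lambda_i\pm(2+o(1))r_i$.

Let $V_j(\lambda)$ be the integral of $\log|\lambda-s|$ against the equilibrium measure of $E_j$. On $E_j$ it equals the logarithm of a quarter of the length of $E_j$. Hence $V_j=-R\ell_{ij}/2+O(1)$ on $E_i$, for all $i,j$. Fix $n\in H$. The function $W=U-\sum n_jV_j$ is continuous on $\mathbb{CP}^1$ and harmonic off $E$. It has zero flux around each band, and oscillation $O(1)$ on each band.

The union of the intervals $W(E_i)$ is connected. Otherwise, a regular value $c$ in one of its gaps would give a region $\{W>c\}$ whose boundary misses $E$ and carries a nonzero flux, which is impossible. So $W$ has oscillation $O(1)$ on all of $E$, and
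\[
U_i={\rm const}-\frac R2\sum_j\ell_{ij}n_j+O(1).
\]
By (\ref{period}), $B=R\ell+O(1)$ on $H$.
\end{proof}

From now on we use the coordinate $x=\ell u$, so that $\T_\chi=\R^N/(\R\one+\ell\Lambda)$. For an $R$-close curve, (\ref{tau}) becomes, up to a positive factor,
\begin{equation}\label{trop}
\tau_k=\sum_{|n|=k}\chi^ne^{-R(\mathcal E_n(x)+\rho_n(x))},\qquad \mathcal E_n(x)=\frac12\ell(n,n)+n\cdot x .
\end{equation}
On compact sets, $\rho_n$ and its gradient are $O\big(R^{-1/2}(1+\|n\|^2)\big)$.

To find the dominant terms, let $S$ be a member of $\mathcal C$ or one of $I_\pm$. We set $\ell_S=0$ if $S\notin\mathcal C$. Regarding $\Z^S$ as a subgroup of $\Z^N$, define
\[
h_S(k)=\min\{\mathcal E_n(x):\ n\in\Z^S,\ n_S=k\},\qquad y_S(k)=h_S(k)-h_S(k-1).
\]
We call the numbers $y_S(k)$, $k\in\Z$, the {\it particles} of $S$. The {\it children} of $S$ are the maximal members of $\mathcal C$ properly contained in $S$.

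\begin{Lemma}\label{rods}
Put $L_S=L-\sum_{C\supsetneq S}|C|\ell_C$.
\begin{itemize}
\item[a)] The sequence $y_S$ is nondecreasing, $y_S(k+|S|)=y_S(k)+L_S$, and $h_S(k+|S|)-h_S(k)$ is affine in $x$.
\item[b)] We have $h_{\{i\}}(0)=0$ and $y_{\{i\}}(k)=x_i+\ell_{\{i\}}(k-\frac12)$. If $|S|>1$, the sequence $y_S(k)-\ell_S(k-\frac12)$ lists the particles of all children of $S$ in nondecreasing order.
\item[c)] Suppose that $h_C(0)=0$ for each child $C$ of $S$, and that all the numbers $y_C(k)$ with $1\le k\le|C|$ lie in one interval of length $L_S-|S|\ell_S$. Then $h_S(0)=0$, and these numbers occupy the places $1,\dots,|S|$ in the list.
\end{itemize}
\end{Lemma}

\begin{proof}
Adding $1$ to each coordinate of $n\in\Z^S$ increases $\mathcal E_n$ by $L_Sn_S+x_S$ plus a constant. This gives the last two assertions of a). The formulas for a singleton are immediate. For larger $S$,
\[
h_S(k)=\frac12\ell_Sk^2+\min_{\sum k_C=k}\ \sum_Ch_C(k_C),
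\]
where $C$ runs over the children. By induction each $h_C$ is convex. So the minimum is attained exactly when $y_C(k_C)\le y_{C'}(k_{C'}+1)$ for all $C,C'$, that is, when the $k_C$ cut off an initial segment of the merged list. This proves b) and the monotonicity. Under the hypothesis of c), the choice $k_C=0$ satisfies these inequalities.
\end{proof}

The operation in b) inflates each point to a rod of length $\ell_S$. It is the familiar correspondence between point particles and a hard-rod gas \cite{To}. The recursion itself is the standard one for laminar convex functions \cite{Mu}. We write $h_\pm,y_\pm$ for $h_{I_\pm},y_{I_\pm}$, and speak of positive and negative particles. Modulo $L$, there are $p$ positive and $q$ negative particles on a circle.

\subsection{Rod configurations and the complement of $\Theta$}
Let $\Lambda'=\{m\in\Z^N:m_{I_+}=m_{I_-}=0\}$. Then
\[
\T'=\R^N/(\R\one+\ell\Lambda')\cong\R\times\T^{g-1}
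\]
is an infinite cyclic cover of $\T_\chi$. Translation of $x$ by $\ell m$ replaces $y_\pm(k)$ by $y_\pm(k+m_{I_\pm})$, and translation by $s\one$ adds $s$ to all particles. So differences of particles are functions on $\T'$.

An {\it interlacing} is a lattice path $\sigma=(p_k,q_k)_{k\in\Z}$ with $p_k+q_k=k$, steps $(1,0)$ and $(0,1)$, and period $(p,q)$. It prescribes an order of all the particles: the $k$-th is $y_+(p_k)$ or $y_-(q_k)$, according to the $k$-th step. Put
\[
G_k=\min\big\{y_+(p_k+1)-y_-(q_k),\ y_-(q_k+1)-y_+(p_k)\big\},\qquad G=\min_kG_k .
\]
The set $U_\sigma=\{G>0\}\subset\T'$ consists of the configurations with this order in which no particles of opposite signs coincide. The compact set $K_\sigma=\{G\ge0\}$ allows such coincidences.

The set $K_\sigma$ embeds in $\T_\chi$. Indeed, if it met a nontrivial deck translate of itself, then $y_+(p_k+1)=y_-(q_k)$ would hold for all $k$ at some point. Each step of $\sigma$ leaves one side of this equation unchanged. So both sides would be constant in $k$, contrary to Lemma \ref{rods} a).

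\begin{Proposition}\label{compare}
Let $K$ be open and closed in $K_\sigma$. Assume that at each $x\in K$:
\begin{itemize}
\item[i)] no two positive particles coincide;
\item[ii)] there is a $\xi\in\R^N$ such that each $h_\pm(k)$, evaluated at $x+s\xi$, is affine in $s$ for small $|s|$, and $x+s\xi\in U_\sigma$ for small $s>0$.
\end{itemize}
Then, for all large $R$ and every $R$-close curve, some union of components of $\T_\chi\setminus\Theta$ is homeomorphic to $K\cap U_\sigma$. Each $a_k$ has constant sign on this union.
\end{Proposition}

\begin{proof}
By periodicity we may restrict $k$ to $0,\dots,N-1$. Put
\[
\phi_k(j)=h_+(p_k+j)+h_-(q_k-j).
\]
This is the least value of $\mathcal E_n$ among the terms of $\tau_k$ with $n_{I_+}=p_k+j$. These terms have sign $(-1)^{q_k-j}$, and we call them even or odd with $j$. Write $(-1)^{q_k}\tau_k=\tau_k^{\rm ev}-\tau_k^{\rm odd}$, with both sums positive, and put
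\[
f_k=R^{-1}\log\big(\tau_k^{\rm ev}/\tau_k^{\rm odd}\big),\qquad f=\min_kf_k .
\]
These are functions on $\T'$.

We have $G_k=\min\{\phi_k(1),\phi_k(-1)\}-\phi_k(0)$. On $K$, the sequence $\phi_k$ has a minimum at $0$, and it is strictly convex by i). So, near $K$, the dominant even terms have $j=0$ and the dominant odd terms have $j=\pm1$. By (\ref{trop}), $f_k\to G_k$ uniformly near $K$ as $R\to\infty$.

Say that $\xi$ is {\it admissible} at $x$ if, for each $k$ with $G_k(x)=0$,
\[
\xi\cdot(n'-n)>0
\]
whenever $n$ minimizes $\mathcal E_n(x)$ among the even terms of $\tau_k$ and $n'$ does so among the odd terms. The vector in ii) is admissible. To see this, let $n$ realize $\phi_k(j)$ at $x$. Along $x+s\xi$, the function $\mathcal E_n-\phi_k(j)$ is affine, nonnegative, and zero at $s=0$. So $\xi\cdot n$ is the derivative of $\phi_k(j)$, and the required inequality follows from $G_k(x+s\xi)>0$ for $s>0$.

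Admissibility is an open condition on $x$ and a convex condition on $\xi$. A partition of unity therefore gives a smooth vector field $\xi$ that is admissible on a compact neighborhood $\mathcal O$ of $K$. We take $\mathcal O$ so small that it embeds in $\T_\chi$, that $\mathcal O\cap K_\sigma=K$, and that $f_k\to G_k$ on $\mathcal O$.

There are $c,\eta>0$ such that, for large $R$,
\begin{equation}\label{transverse}
\xi f_k\ge c\qquad\text{on }\mathcal O\cap\{|G_k|\le2\eta\}.
\end{equation}
Indeed, by (\ref{trop}), $\xi f_k$ is a weighted average of $\xi\cdot n'$ over the odd terms, minus a weighted average of $\xi\cdot n$ over the even terms, plus $o(1)$. Along any sequence with $R\to\infty$ and with points tending to a zero $x$ of $G_k$, the weights concentrate on the minimizers at $x$. The lower limit of $\xi f_k$ is then positive, and compactness gives (\ref{transverse}).

Decrease $\eta$ so that $G<-\eta$ on $\partial\mathcal O$. By (\ref{transverse}) and uniform convergence, both $f$ and $G$ increase at rate at least $c$ along the flow of $\xi$ in the collar $\mathcal O\cap\{|G|\le\eta\}$. The flow identifies the collar with $(K\cap\{G=0\})\times[-\eta,\eta]$, the second coordinate being $G$. For large $R$, the set $\mathcal O\cap\{f=0\}$ is the graph of a continuous function with values in $(-\eta,\eta)$. Sliding along the flow lines gives a homeomorphism
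\[
\mathcal O\cap\{f>0\}\cong\mathcal O\cap\{G>0\}=K\cap U_\sigma .
\]
Since $f<0$ on $\partial\mathcal O$, the left side is open and closed in $\T_\chi\setminus\Theta$. On it $(-1)^{q_k}\tau_k>0$, so the signs of the $a_k$ are constant by Proposition \ref{theta}.
\end{proof}

\section{Topology of the affine part of $\Jac_\R$}

Here we prove Theorems \ref{count} and \ref{universal}. By Lemma \ref{exist} and Proposition \ref{compare}, it is enough to construct suitable rod systems.

\subsection{The number of components}

\begin{proof}[Proof of Theorem \ref{count}]
The upper bound is Proposition \ref{upper}. For the lower bound, put $m=\lfloor N/6\rfloor$, $p=3m$ and $q=N-p$. Let $\mathcal C$ consist of the singletons and $I_\pm$, with $\ell_{I_\pm}=1$ and $L=3N$. Let one period of $\sigma$ consist of $m$ copies of ${+}{+}{+}{-}{-}{-}$, followed by $N-6m$ further signs $-$. There are $2m$ runs of equal signs. The last has length between $3$ and $8$, and the others have length $3$. By Lemma \ref{rods} c), we can place the particles in this order at intervals of $3$. So $U_\sigma\ne\emptyset$.

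By Lemma \ref{rods} b), each particle comes from one of the progressions $y_{\{i\}}$, and we call $i$ its label. Consecutive particles of the same sign are at distance at least $1$. Equality holds exactly when the two underlying terms of the progressions coincide, and we call this a contact. Labels are ambiguous only within a chain of contacts. On $K_\sigma$, particles of the same sign in different runs are separated by a whole run of the other sign. They are thus at distance at least $2$, so contacts occur only within runs.

It follows that the set of labels in each run is locally constant on $U_\sigma$. Permutations of the coordinates $x_i$ within $I_+$ and within $I_-$ preserve $U_\sigma$, and they realize every distribution of the labels among the runs. Hence the number of components of $U_\sigma$ is at least
\[
\frac{p!\,q!}{6^{2m-1}\,8!}\ge\frac{N!}{8!\,(2\cdot6^{1/3})^N}\ge4^{-N}N!
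\]
for large $N$.

It remains to check Proposition \ref{compare} for $K=K_\sigma$. Condition i) is clear. For ii), note that some gap between neighbors in the order $\sigma$ exceeds $1$, because $L>N$. Consider the $N$ particles that follow this gap. Give them velocities that are constant on each run, or part of a run, and strictly increasing from one run to the next. Particles in contact have equal velocities, so we may define $\xi_i$ as the velocity of the particle labeled $i$.

By the proof of Lemma \ref{rods}, two minimizers for $h_\pm(k)$ differ by a sum of vectors $e_i-e_j$, with $i,j$ in one chain of contacts. So $\xi\cdot n$ is the same for all minimizers, and $h_\pm(k)$ is affine along $\xi$. The motion opens every gap between opposite signs, except possibly the chosen gap, which is already positive. This proves ii).
\end{proof}

\subsection{The homotopy types of components}
As in Mn\"ev's universality theorem \cite{Mn}, we encode a given space by elementary constraints. Here they come from the sorting in Lemma \ref{rods} b), which produces a minimum and a maximum. The inflation then moves these two values to different places on the circle, where each can be constrained separately.

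Let $\Sigma$ have vertices $1,\dots,\nu$. Replacing it by a homotopy equivalent complex, we may assume that it is not a simplex. Let $\mathcal F$ be the family of vertex sets that are not faces. Then $\{1,\dots,\nu\}\in\mathcal F$, and each $F\in\mathcal F$ has at least two elements. We take disjoint pairs of indices
\begin{gather*}
\mathsf O,\quad\mathsf W,\quad\mathsf V_v\ \ (1\le v\le\nu),\qquad\text{which form }I_+,\\
\mathsf A_v\ \ (1\le v\le\nu),\quad\mathsf B_{F,v}\ \ (v\in F\in\mathcal F),\qquad\text{which form }I_- .
\end{gather*}
For $t\in\R^N$ and a pair $\mathsf S$, let $\lo S$ and $\hi S$ be the smaller and the larger of the two coordinates $t_i$ with $i\in\mathsf S$. Define $X\subset\R^N$ by
\begin{align}
&\hi W-\sqrt2<\min_v\lo A_v,\qquad \hi O+1<\max_v\lo A_v,\label{c1}\\
&\hi A_v<\lo V_v,\qquad \hi V_v<\lo B_{F,v}\qquad(v\in F\in\mathcal F),\label{c2}\\
&\min_{v\in F}\hi B_{F,v}<\lo O,\qquad \max_{v\in F}\hi B_{F,v}<\lo W\qquad(F\in\mathcal F).\label{c3}
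\end{align}
Let $\widehat X$ be defined by the corresponding weak inequalities. Both sets are invariant under $\R\one$. On $\widehat X$, all coordinates lie in $[\hi W-\sqrt2,\hi W]$.

\begin{Lemma}\label{nerve}
The set $X$ is homotopy equivalent to $\Sigma$.
\end{Lemma}

\begin{proof}
By (\ref{c1}), the open sets $X_v=X\cap\{\hi O+1<\lo A_v\}$ cover $X$. For a nonempty set $S$ of vertices, put $X_S=\bigcap_{v\in S}X_v$. If $S\in\mathcal F$, then $X_S$ is empty by (\ref{c2}) and (\ref{c3}).

Let $S$ be a face. Define $Y_S\subset X_S$ by the further conditions $\hi B_{F,v}<\lo O$ for all $v\notin S$ and $F\ni v$. Each $F\in\mathcal F$ contains a vertex outside $S$. So the second inequality in (\ref{c1}) and the first in (\ref{c3}) are redundant for $Y_S$. All remaining conditions are convex, and hence $Y_S$ is convex. It is also nonempty. Give the pairs $\mathsf W,\mathsf O$ the values $\sqrt2,\,0.2$. Give $\mathsf A_v,\mathsf V_v,\mathsf B_{F,v}$ the values $1.25,\,1.3,\,1.35$ if $v\in S$, and $0.05,\,0.1,\,0.15$ otherwise.

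On $X_S$, put $t_*=\hi W-\sqrt2$. For $v\notin S$, replace each coordinate $t_i$ of $\mathsf A_v,\mathsf V_v,\mathsf B_{F,v}$ by $t_*+\theta(t_i-t_*)$. This preserves $X_S$ for $0<\theta\le1$. Letting $\theta$ decrease from $1$ to $(\lo O-t_*)/\sqrt2\in(0,1)$ deforms the identity of $X_S$ to a map into $Y_S$. So $X_S$ is contractible.

The cover thus has nerve $\Sigma$, and all its nonempty intersections are contractible. The nerve theorem \cite[Corollary 4G.3]{H} gives the result.
\end{proof}

We now realize these inequalities by a rod system. Put $M=10\cdot\nu!$ and $L=4Q$, where $Q$ is a sufficiently large multiple of $10$. Each pair $\mathsf S$ is a member of $\mathcal C$. Suppose that it has weight $d$, and that its coordinates are defined by $y_{\{i\}}(1)=\alpha-d/2+t_i$. If they are close enough for Lemma \ref{rods} c) to apply, then
\[
y_{\mathsf S}(1)=\alpha+\lo S,\qquad y_{\mathsf S}(2)=\alpha+d+\hi S .
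\]
We say that $\mathsf S$ {\it runs from $\alpha$ to $\alpha+d$}, and we call these two particles its left and right ends. This phrase fixes both the weight and the constants $t_i-x_i$.

The remaining members of $\mathcal C$, besides the singletons, are the set $\mathsf A=\bigcup_v\mathsf A_v$ with weight $w=M/(\nu-1)$, and the sets $\mathsf B_F=\bigcup_{v\in F}\mathsf B_{F,v}$ with weights $w_F=M/(|F|-1)$. The pairs run as follows, where $v$ is the $j$-th element of $F$ in the last row.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
\text{pair}&\text{from}&\text{to}\\\hline
\mathsf O&0&Q+M+1\\
\mathsf W&M&Q-\sqrt2\\
\mathsf A_v&Q-\frac12w&2Q+2vM-w(\nu+v-\frac12)\\
\mathsf V_v&2Q+2vM&3Q+2vM\\
\mathsf B_{F,v}&3Q+2vM-w_F(j-\frac12)&4Q-w_F(|F|+\frac12)
\end{array}
\]
As $Q\to\infty$, each pair has weight $Q+O(1)$. So (\ref{length}) gives each singleton a weight $2Q+O(1)>0$, and we have a rod system.

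\begin{Lemma}\label{realize}
Let $\Omega=\{t:\max t_i-\min t_i<3\}$. There is an interlacing $\sigma$ such that, within $\Omega$, the preimages of $U_\sigma$ and $K_\sigma$ are $X$ and $\widehat X$. Conditions {\rm i)} and {\rm ii)} of Proposition \ref{compare} hold at every point of $\widehat X$.
\end{Lemma}

\begin{proof}
On $\Omega$, Lemma \ref{rods} c) applies at every level. For a pair, the relevant numbers span less than $3$, and the allowed length is $2Q+O(1)$. For $\mathsf A$ and $\mathsf B_F$, the two lengths are $Q+O(1)$ and $4Q+O(1)$. For $I_\pm$, they are $3Q+O(1)$ and $4Q$. In particular, $h_\pm(0)=0$.

The positive particles in one period are the ends of $\mathsf O$, $\mathsf W$ and the $\mathsf V_v$. Since $w,w_F\le M$, the right ends of the $\mathsf A_v$ are ordered by $v$, and so are the left ends of the $\mathsf B_{F,v}$ for fixed $F$. After the inflation by $w$ or $w_F$, the negative particles in one period are
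\[
\begin{array}{ll}
\text{left ends in }\mathsf A:&Q+(j-1)w+(j\text{-th smallest of the }\lo A_v),\\[2pt]
\text{right ends in }\mathsf A:&2Q+2vM+\hi A_v,\\[2pt]
\text{left ends in }\mathsf B_F:&3Q+2vM+\lo B_{F,v},\\[2pt]
\text{right ends in }\mathsf B_F:&4Q+(j-1)w_F+(j\text{-th smallest of the }\hi B_{F,v}).
\end{array}
\]
Every particle is therefore a multiple of $10$, which we call its {\it site}, plus a number in $[\min t_i-\sqrt2,\ \max t_i+1]$. So particles at different sites have a fixed strict order on $\Omega$. Modulo $L$, the positive particles occupy the distinct sites
\[
Q,\quad Q+M,\quad 2Q+2vM,\quad 3Q+2vM,\quad 0,\quad M .
\]
This proves i). At each of these sites, the negative particles are left ends if the positive particle is a right end, and conversely. Define $\sigma$ by requiring that right ends precede left ends at each site. In the order listed, the sites then give exactly the six kinds of inequalities in (\ref{c1})--(\ref{c3}).

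To prove ii), fix $t\in\widehat X$. Divide the indices into five {\it layers} $\mathsf O,\mathsf W,\mathsf A,\mathsf V,\mathsf B$, according to the letter of their pair. Consider the finite directed graph with vertices $(\text{layer of }i,\ t_i)$, and with all arrows between these vertices of the forms
\begin{gather*}
(\mathsf O,r)\to(\mathsf A,r+1),\qquad(\mathsf W,r)\to(\mathsf A,r-\sqrt2),\\
(\mathsf A,r)\to(\mathsf V,r)\to(\mathsf B,r),\qquad(\mathsf B,r)\to(\mathsf O,r),\qquad(\mathsf B,r)\to(\mathsf W,r).
\end{gather*}
A directed cycle would give $k-k'\sqrt2=0$ with nonnegative integers $k,k'$, not both zero. So there is no cycle, and some real function on the vertices increases strictly along every arrow. Let $\xi_i$ be its value at the vertex of $i$.

Along $t+s\xi$, equal coordinates in the same layer stay equal. Hence each particle listed above is affine in $s$ for small $|s|$. Negative particles that coincide have the same site, layer and coordinate, so they move together. Thus the sorted sequences $y_\pm(k)$ are affine in $s$. Since $h_\pm(0)=0$, so are the $h_\pm(k)$. Finally, each equality in the weak form of (\ref{c1})--(\ref{c3}) corresponds to an arrow, and it becomes a strict inequality for $s>0$. This proves ii).
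\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
The set $\widehat X$ is compact modulo $\R\one$ and lies in the open set $\Omega$. By Lemma \ref{realize}, its image $K\subset\T'$ is open and closed in $K_\sigma$, and $K\cap U_\sigma$ is the image of $X$.

By Lemma \ref{nerve}, $X$ is connected. So $X/\R\one$ is a bounded component of the preimage of $U_\sigma$ in $\R^N/\R\one$. No nonzero lattice translation can preserve a bounded set. Therefore $X/\R\one$ maps homeomorphically onto $K\cap U_\sigma$. By Proposition \ref{compare}, for large $R$ and every $R$-close curve, $Z(P)$ has a component homeomorphic to $X/\R\one\simeq\Sigma$. By Lemma \ref{exist}, such $P$ form a nonempty open set.
\end{proof}

We end by showing that the cylinders predicted in \cite{K} do occur on some tori of suitable curves.

\begin{Example}\label{cylinders}
Let $p,q\ge2$ be coprime. Let $\mathcal C$ consist of $I_\pm$ and the singletons, with $L=pq$ and with a small weight $\varepsilon$ on each singleton. Consecutive positive particles are then at distance $q+O(\varepsilon)$, and consecutive negative particles at distance $p+O(\varepsilon)$. The difference $d_j=y_+(k)-y_-(k')$ depends only on $j=qk-pk'$, and $d_{j+1}-d_j=1+O(\varepsilon)>0$. Each $d_j$ increases at unit speed along $\xi=\sum_{i\in I_+}e_i$. So the walls $d_j=0$ are disjoint graphs over $\T^{g-1}$ in $\T'\cong\R\times\T^{g-1}$. The generator of the deck group shifts $j$ by $N$.

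Off the walls, the dominant terms of each tau function have a single sign. On the wall $y_+(k)=y_-(k')$, this fails only for $\tau_{k+k'-1}$, the index being taken modulo $N$. There $\xi\cdot n$ takes two values on the dominant terms, one for each sign. The argument for (\ref{transverse}) shows that, for large $R$, the zero set near each wall is a single graph. Hence $\T_\chi\setminus\Theta$ consists of exactly $N$ cylinders $\R\times\T^{g-1}$.
\end{Example}

\begin{Remark}
For $p=3m$ and $q=3m+1$ with $m$ large, both Example \ref{cylinders} and the proof of Theorem \ref{count} apply. The same torus $\T_\chi$ is then cut into $N$ pieces for some maximal curves, and into at least $4^{-N}N!$ pieces for others. So no corrected form of (A) can depend only on $N$, $N_R$ and the parities that label the torus. We do not know whether the total number of components grows factorially for {\it every} sequence of curves.
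\end{Remark}

\end{document}
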